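\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\cN{{\mathcal N}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title[Hilbert functions of graded linear series]{The Hilbert functions of graded linear series on arbitrary projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okounkov, Lazarsfeld and Musta\c{t}\u{a}, Kaveh and Khovanskii, and Cutkosky found the leading term of the Hilbert function of a graded linear series on a reduced projective scheme. We classify the Hilbert functions themselves. Let $X$ be a projective scheme over an algebraically closed field, reduced or not, with no closed associated point. We give numerical conditions which are necessary and sufficient for a function to equal, in all large degrees, the Hilbert function of a graded linear series on $X$ of a given Kodaira-Iitaka dimension. Up to a bounded function, the same answer holds for every projective scheme over every field.

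We also extend the limit theorem in characteristic zero, allowing the value $\infty$, to line bundles of any nonnegative Kodaira-Iitaka dimension on an irreducible proper scheme without embedded points. This extension is false in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine which functions have the form $n\mapsto\dim_kL_n$ for large $n$, where $L$ is a graded linear series on a given projective scheme $X$ over a field $k$.

Let $q\ge 0$ be the Kodaira-Iitaka dimension of $L$. Building on work of Okounkov \cite{Ok}, Lazarsfeld and Musta\c{t}\u{a} \cite{LM}, and Kaveh and Khovanskii \cite{KK}, Cutkosky proved in Theorem 5.2 \cite{C1} that if $X$ is reduced and $k$ is perfect, then there is an $r>0$ such that
\begin{equation}\label{lim}
\lim_{n\rightarrow\infty}\frac{\dim_kL_{a+nr}}{n^q}
\end{equation}
exists for each $a$. In \cite{C2} he extended this to proper schemes over any field whose nilradical has dimension less than $q$, and showed that the condition on the nilradical is sharp. Chen and Ikoma \cite{CI} give an upper bound for the error term on a variety. These results do not decide which functions occur. On nonreduced schemes, they provide only bounds and examples without limits.

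Our main result, Theorem \ref{Main}, is a classification. Suppose for simplicity that $k$ is algebraically closed and $X$ has no closed associated point. If $X$ is a variety and $2\le q\le\dim X$, the theorem says that a function $f$ of order $n^q$ is {\it equal}, for large $n$, to the Hilbert function of a graded linear series on $X$ if and only if there is a constant $C$ such that
\begin{equation}\label{BM}
f(a+b)^{1/q}\ge f(a)^{1/q}+f(b)^{1/q}-C\qquad\mbox{for }a,b\gg0.
\end{equation}
For instance, $n^2-\lfloor n^{3/2}\rfloor$ occurs, and so does every function $n^2+O(n)$. The function $n^2-\lfloor n^{3/2}\sin^2(\log n)\rfloor$ does not occur, although it is eventually increasing, bounded by $n^2$ and asymptotic to $n^2$.

If $X$ is irreducible and nonreduced of dimension $d$, without embedded points, then the conditions are that $f(n)=O(n^d)$ and that for some positive integer $r$ and some $\epsilon>0$,
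\begin{equation}\label{NR}
f(rn)>0,\qquad f(n+jr)\ge\left(1+\frac{\epsilon j}{n}\right)^qf(n)\qquad\mbox{for }n\gg0\mbox{ and all }j\ge0.
\end{equation}
On a general $X$, the Hilbert functions are exactly the sums of one contribution from each associated subvariety. An embedded component of dimension $e$ contributes an arbitrary function which is $O(n^e)$. With no assumption on $k$ or on the associated points, this description is still correct up to a bounded function. Example \ref{ExBounded} shows why this qualification is needed. The existence of the limits (\ref{lim}) in the generality of \cite{C2} follows from the classification and Fekete's lemma (Corollary \ref{CorLim}).

We then turn to section rings of line bundles on nonreduced schemes. The question of whether the volume is a limit on such a scheme was raised in \cite{C1}. After partial results of Cutkosky and N\'u\~nez \cite{CN} and N\'u\~nez \cite{N}, it was answered positively by Li \cite{Li}. This settles (\ref{lim}) for line bundles with $q=\dim X$. In Theorem \ref{Complete} we treat every $q\ge0$ in characteristic zero. The limits exist in $[0,\infty]$ under a condition on the associated points, which is automatic when $X$ is irreducible without embedded points. Example \ref{ExZero} shows that the condition cannot be dropped, and Example \ref{ExP} shows that characteristic zero cannot be dropped. In both examples there is no limit along any arithmetic sequence. Example 6.6 \cite{C1} is an earlier line bundle with irregular growth, in positive characteristic and with $q=-\infty$.

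Varieties are integral and schemes are nonempty. We write $f\asymp g$ if $f/g$ lies between two positive constants for large $n$. The degree of $a\in\NN^d$ is $|a|=a_1+\cdots+a_d$, and we regard $\NN^q$ as $\NN^q\times 0\subset\NN^d$ when $q\le d$. If $U$ and $V$ are subspaces of a $k$-algebra, then $UV$ is the span of the products $uv$.

\section{Graded linear series and two classes of functions}

Let $X$ be a proper scheme over a field $k$. A {\it graded linear series} on $X$ is a graded $k$-subalgebra $L$ of $\bigoplus_{n\ge0}\Gamma(X,\cL^n)$, for some line bundle $\cL$. Its Hilbert function is $h_L(n)=\dim_kL_n$, for $n\ge1$. As in \cite{C1}, the {\it Kodaira-Iitaka dimension} $q(L)$ is one less than the largest number of algebraically independent homogeneous elements of positive degree in $L$, and is $-\infty$ if there are none. Taking powers, we may choose these elements to have the same degree.

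For a closed subscheme $Y$, let $L|Y$ be the image of $L$ under restriction to $Y$. A section which vanishes on every reduced irreducible component of $X$ is nilpotent. Multiplying relations which hold on the different components, and taking a power, we see that
\begin{equation}\label{qmax}
q(L)=\max\{q(L|Z)\mid Z\mbox{ is an irreducible component of }X_{\rm red}\}.
\end{equation}

We call $X$ {\it primary} if it is irreducible and has no embedded points. Let $A$ be the local ring at the generic point of such a scheme. A trivialization of $\cL$ at this point embeds every $\Gamma(X,\cL^n)$ in $A$. Sections $s_0,\ldots,s_q$ of the same positive degree are algebraically independent if and only if $s_0$ is a unit of $A$ and the $s_i/s_0$ have algebraically independent residues.

\begin{Lemma}\label{Bound}
Suppose that $X$ is primary, and that the residues of $x_1,\ldots,x_d\in A$ are a transcendence basis of the residue field of $A$ over $k$. Fix a basis of the finite dimensional $k(x)$-vector space $A$. Then there exist $0\ne\psi\in k[x]$ and a positive integer $c$ such that for all $n\ge1$ and $s\in\Gamma(X,\cL^n)$, the entries of the matrix of multiplication by $\psi^ns$ are polynomials of degree at most $cn$.
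\end{Lemma}

\begin{proof}
By Chow's lemma we may assume that $X$ is projective. Let $\mathcal H$ be a high power of an ample line bundle, so that $\mathcal H\otimes\cL^{-1}$ is generated by global sections and $\Gamma(X,\mathcal H^n)=\Gamma(X,\mathcal H)^n$ for $n\ge 1$. A section of $\mathcal H\otimes\cL^{-1}$ which does not vanish at the generic point identifies $\Gamma(X,\mathcal H)$ with a subspace $V\subset A$ such that $\Gamma(X,\cL^n)\subset V^n$. It suffices to choose $\psi$ and $c$ so that the matrices of the elements of $\psi V$ have polynomial entries of degree at most $c$.
\end{proof}

The functions in the next two definitions map the positive integers to $\NN$.

\begin{Definition}\label{Classes}
The class $\cR(-\infty)$ consists of the functions which vanish for large $n$. For $q\ge0$, a function $f$ is in $\cR(q)$ if there is a positive integer $m$ such that $f(n)=0$ for all large $n$ not divisible by $m$, and $g(n)=f(mn)$ satisfies $g(n)\asymp n^q$ and, for all large $a$ and $b$,
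$$
\begin{array}{ll}
g(a)=1&\mbox{if }q=0,\\
g(a+b)\ge g(a)+g(b)-1&\mbox{if }q=1,\\
g(a+b)^{1/q}\ge g(a)^{1/q}+g(b)^{1/q}-C\mbox{ for some constant }C&\mbox{if }q\ge2.
\end{array}
$$
The class $\cN(-\infty,d)$ consists of all functions which are $O(n^d)$. For $0\le q\le d$, the class $\cN(q,d)$ consists of those which also satisfy (\ref{NR}) for some $r$ and $\epsilon$.
\end{Definition}

We will construct linear series from the following combinatorial data. The sets $T_n$ will index nilpotent sections.

\begin{Definition}
A monomial model for $f$ in $\NN^d$ is a sequence of pairs of finite sets $\Sigma_n,T_n\subset\NN^d$, for $n\ge1$, whose elements have degree $O(n)$, such that
$$
\Sigma_a+\Sigma_b\subset\Sigma_{a+b},\qquad \Sigma_a+T_b\subset T_{a+b}\qquad\mbox{for all }a,b\ge 1,
$$
and $|\Sigma_n|+|T_n|=f(n)$ for large $n$. Its dimension is the largest dimension of the affine span of a set $\Sigma_n$, or $-\infty$ if all $\Sigma_n$ are empty.
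\end{Definition}

\section{Hilbert functions on varieties}

We need a discrete Brunn-Minkowski inequality. The proof is the compression argument of Bollob\'as and Leader \cite{BL} and of Green and Tao (Section 2 of \cite{GT}).

\begin{Lemma}\label{Discrete}
Suppose that $q\ge1$ and $A,B$ are nonempty subsets of $\{0,\ldots,N-1\}^q$. Then
$$
|A+B|\ge\left(|A|^{1/q}+|B|^{1/q}\right)^q-q(2N)^{q-1}.
$$
\end{Lemma}

\begin{proof}
To compress a set in direction $i$, replace its intersection with each line parallel to the $i$-th axis by the initial segment of $\NN$ of the same cardinality. Since $|U+V|\ge|U|+|V|-1$ for nonempty finite $U,V\subset\ZZ$, the sum of two compressions lies in the compression of the sum. A compression which changes a set lowers the sum of the degrees of its elements. We may therefore assume that $A$ and $B$ are down-sets, that is, are unchanged by all compressions.

Then $A+B$ is a down-set. Adding $\{0,e_i\}$ to a down-set gives a down-set with one more point on each line in direction $i$ which meets it. Hence $|A+B+\{0,1\}^q|\le|A+B|+q(2N)^{q-1}$. The left side is the volume of the sum of the compact sets $A+[0,1]^q$ and $B+[0,1]^q$, which have volumes $|A|$ and $|B|$. Now apply the Brunn-Minkowski inequality.
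\end{proof}

On a variety, $q(L)=-\infty$ means that $h_L=0$. Otherwise the {\it index} of $L$ is the greatest common divisor of the $n>0$ with $L_n\ne0$.

\begin{Theorem}\label{Variety}
Suppose that $X$ is a proper variety over a field $k$, and $L$ is a graded linear series on $X$ with $q=q(L)\ge0$. If $q\ge2$, or if $k$ is algebraically closed in $k(X)$, then $h_L\in\cR(q)$. In all cases, $h_L$ differs from a member of $\cR(q)$ by a bounded function.
\end{Theorem}

\begin{proof}
Write $h=h_L$, and let $m$ be the index of $L$. Choose algebraically independent $s_0,\ldots,s_q\in L_e$. Every large multiple $n$ of $m$ has the form $b+je$ with $b$ bounded and $L_b\ne0$. Then $h(n)\ge\binom{j+q}{q}$, so that $h(n)/n^q$ is bounded below by a positive constant for these $n$.

Extend $x_i=s_i/s_0$, for $1\le i\le q$, to a transcendence basis $x_1,\ldots,x_d$ of $k(X)$. Let $\nu$ be an extension to $k(X)$ of the lexicographic monomial valuation of $k(x)$. Its value group $\Gamma$ is a lattice in $\QQ^d$, and its residue field has finite degree $\delta$ over $k$.

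If $z\ne0$ satisfies a nontrivial equation $\sum a_iz^i=0$, then two nonzero terms have the same value, so that $\nu(z)=(\nu(a_i)-\nu(a_j))/(j-i)$ for some $i\ne j$. Applying this to the characteristic polynomials of the matrices of Lemma \ref{Bound}, we find that $\|\nu(s)\|=O(n)$ for $0\ne s\in L_n$. If $s,s'\in L_n$ are nonzero, then $s/s'$ is algebraic over $k(x_1,\ldots,x_q)$, since $s_0s',\ldots,s_qs',s_0s$ are algebraically dependent. The same formula shows that $\nu(s)-\nu(s')\in\QQ^q\times0$. Thus the values of $L_n$ form a set of diameter $O(n)$ in a single coset of the rank $q$ lattice $\Gamma\cap(\QQ^q\times 0)$.

Following \cite{C2}, for $1\le t\le\delta$ let $S_n^t$ be the set of $\gamma\in\Gamma$ such that
$$
\dim_k\{s\in L_n\mid\nu(s)\ge\gamma\}/\{s\in L_n\mid\nu(s)>\gamma\}\ge t.
$$
Each of these quotients has dimension at most $\delta$, so $h(n)=\sum_t|S_n^t|$. In particular, $h(mn)\asymp n^q$. Multiplication by a nonzero element of $L_b$ is injective on these quotients, so $S_a^t+S_b^1\subset S_{a+b}^t$.

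Suppose that $q\ge1$, and that $a,b$ are large multiples of $m$. Set $\alpha=|S_a^1|^{1/q}$ and $\beta=|S_b^1|^{1/q}$. If $S_a^t$ is nonempty, then Lemma \ref{Discrete} and the inequality $|S_a^t|\le\alpha^q$ give
$$
|S_{a+b}^t|+O((a+b)^{q-1})\ge\left(|S_a^t|^{1/q}+\beta\right)^q\ge\left(\frac{\alpha+\beta}{\alpha}\right)^q|S_a^t|.
$$
Sum over $t$, and do the same with $a$ and $b$ interchanged. For some $E=O((a+b)^{q-1})$ we obtain
$$
\frac{\alpha}{\alpha+\beta}(h(a+b)+E)^{1/q}\ge h(a)^{1/q},\qquad
\frac{\beta}{\alpha+\beta}(h(a+b)+E)^{1/q}\ge h(b)^{1/q}.
$$
Since $h(a+b)\asymp(a+b)^q$, we have $(h(a+b)+E)^{1/q}\le h(a+b)^{1/q}+C$ for a fixed positive integer $C$. Adding the two inequalities gives
$$
h(a+b)^{1/q}\ge h(a)^{1/q}+h(b)^{1/q}-C.
$$
This proves the theorem for $q\ge2$. If $q=1$, then subtracting $C-1$ from $h$ at the large multiples of $m$ gives a member of $\cR(1)$. If $q=0$, then $h$ is bounded.

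Finally, suppose that $k$ is algebraically closed in $k(X)$. If $q=0$, then the ratios $s/s'$ above lie in $k$, so $h\le1$. For $q=1$ it is enough to know that
$$
\dim UV\ge\dim U+\dim V-1
$$
for nonzero finite dimensional subspaces $U,V$ of $k(X)$. We recall the proof (compare \cite{HLX}), which is by induction on $\dim V$. We may assume that $1\in V$. If $UV\subset U$, then $V$ consists of algebraic elements, so $V=k$. Otherwise choose $u\in U$ with $uV\not\subset U$. The spaces $U'=U+uV$ and $V'=V\cap u^{-1}U$ satisfy $U'V'\subset UV$, $\dim U'+\dim V'=\dim U+\dim V$ and $1\in V'\ne V$, so the induction hypothesis applies to them.
\end{proof}

For the converse we use a thin simplex. The lattice points on its large face compensate for any given constant $C$.

\begin{Proposition}\label{ModelR}
Suppose that $f\in\cR(q)$ and $q\le d$. Then $f$ has a monomial model of dimension $q$ in $\NN^d$ in which every $T_n$ is empty.
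\end{Proposition}

\begin{proof}
The case $q=-\infty$ is trivial. Otherwise let $m$ and $g$ be as in Definition \ref{Classes}. We take $\Sigma_n$ to be empty unless $n$ is a large multiple of $m$. If $q=0$, set $\Sigma_{mn}=\{0\}$. If $q=1$, set $\Sigma_{mn}=\{0,\ldots,g(n)-1\}$.

Suppose that $q\ge2$. Then we can choose a positive integer $M$ such that
\begin{equation}\label{M}
\frac{M+q}{2}\ge C(q!M)^{1/q}+7.
\end{equation}
For $t\in\NN$ let $\Delta(t)=\{a\in\NN^q\mid a_1+\cdots+a_{q-1}+Ma_q\le t\}$. We have
$$
\sum_t|\Delta(t)|z^t=\frac{1}{(1-z)^q(1-z^M)}=\frac{1}{M(1-z)^{q+1}}+\frac{M-1}{2M(1-z)^q}+\cdots,
$$
where the omitted partial fractions have poles of order at most $q-1$ at roots of unity. Thus $q!M|\Delta(t)|=(t+\frac{M+q}{2})^q+O(t^{q-2})$, and so
$$
(q!M|\Delta(t)|)^{1/q}=t+\frac{M+q}{2}+o(1).
$$
Let $t(n)$ be the least $t$ with $|\Delta(t)|\ge g(n)$. For large $n$,
$$
\left|t(n)+\frac{M+q}{2}-(q!Mg(n))^{1/q}\right|\le2.
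$$
By (\ref{M}) and the inequality defining $\cR(q)$, we have $t(a)+t(b)\le t(a+b)-1$ for large $a,b$. Choose any set $\Sigma_{mn}$ with $g(n)$ elements such that $\Delta(t(n)-1)\subset\Sigma_{mn}\subset\Delta(t(n))$. Then
$$
\Sigma_{ma}+\Sigma_{mb}\subset\Delta(t(a)+t(b))\subset\Delta(t(a+b)-1)\subset\Sigma_{m(a+b)}.
$$
Since $t(n)\asymp n$, this is a monomial model of dimension $q$.
\end{proof}

\section{Hilbert functions on primary schemes}

\begin{Theorem}\label{Primary}
Suppose that $X$ is a primary proper scheme of dimension $d$ over a field $k$, and $L$ is a graded linear series on $X$. Then $h_L\in\cN(q(L),d)$.
\end{Theorem}

\begin{proof}
Let $q=q(L)$. If $q\ge0$, choose algebraically independent $s_0,\ldots,s_q\in L_e$ and take $x_i=s_i/s_0$ for $1\le i\le q$ in Lemma \ref{Bound}. Use a basis of $A$ which contains $1$, with $\ell$ elements say. The coordinates of the elements of $\psi^nL_n$ are then polynomials of degree at most $cn$. Fix a monomial order on $k[x]^{\ell}$. The initial monomials of $\psi^nL_n$ form a set
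$$
S\subset\{0,\ldots,cn\}^d\times\{1,\ldots,\ell\}
$$
with $h_L(n)$ elements. Thus $h_L(n)=O(n^d)$.

Suppose that $q\ge0$, and set $r=e\max(q,1)$. For $a\in\{0,\ldots,j\}^q$ we have $s_0^{jr/e}x^a\in L_{jr}$. Since $s_0$ is a unit in $A$, it follows that $h_L(jr)>0$ and
$$
h_L(n+jr)\ge\left|S+\{0,\ldots,j\}^q\right|.
$$
Form this sum by adding the $q$ segments one at a time. Just before the $i$-th step, a line in direction $i$ contains at most $cn+1$ points of the set, and if it contains any, then it gains at least $j$. Hence $h_L(n+jr)\ge(1+\frac{j}{cn+1})^qh_L(n)$.
\end{proof}

\begin{Proposition}\label{ModelN}
Suppose that $d\ge1$ and $f\in\cN(q,d)$. Then $f$ has a monomial model of dimension $q$ in $\NN^d$.
\end{Proposition}

\begin{proof}
List the elements of each $\NN^e$ in order of increasing degree. If $q=-\infty$, let all $\Sigma_n$ be empty. If $q=0$, let $\Sigma_n=\{0\}$ when $r$ divides $n$, and let $\Sigma_n$ be empty otherwise. In both cases, let $T_n$ consist of the first $f(n)-|\Sigma_n|$ elements of $\NN^d$ for large $n$, and be empty for small $n$. When $q=0$ we have $T_n\subset T_{n+r}$ by (\ref{NR}), as required.

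Now suppose that $q\ge1$. Let $E(p)$ be the set of the first $p$ elements of $\NN^q$. If $p\ge1$ and the last of these has degree $s$, set $p^+=\binom{s+1+q}{q}$, the number of elements of degree at most $s+1$. Set $0^+=0$. Since $p\ge s^q/q!$ and $p^+-p=O((s+1)^{q-1})$, there is a constant $c$, depending only on $q$, such that
\begin{equation}\label{plus}
p^+\le p+cp^{1-1/q}\qquad\mbox{for }p\ge1.
\end{equation}

By (\ref{NR}) there is a $\gamma>0$ such that on each residue class modulo $r$, either $f$ is eventually zero or eventually $f(n)\ge\gamma n^q$. The class of $0$ is of the second kind. We may assume that $\epsilon\le1$. Set $\delta=\epsilon/(4r)$ and $\beta=(\delta/c)^q$, and choose a multiple $R$ of $r$ with $\gamma R^q\ge\max(2/\delta,4/\beta)$. Define
$$
\Sigma_{jR}=\{a\in\NN^q\mid|a|\le j\},
$$
and let the other $\Sigma_n$ be empty. Since $\Sigma_{jR}$ is the $j$-fold sum of $\Sigma_R$, the only inclusions left to arrange are $\Sigma_R+T_n\subset T_{n+R}$. We treat each residue class modulo $R$ separately, taking $T_n$ to be empty on the classes where $f$ is eventually zero.

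Fix one of the other classes $a_0$, with $0\le a_0<R$. Set $F(j)=f(a_0+jR)$ and $u(j)=F(j)-|\Sigma_{a_0+jR}|$. There is a $j_0$ such that for $j'\ge j\ge j_0$,
$$
F(j')\ge\left(1+2\delta\,\frac{j'-j}{j}\right)^qF(j),\qquad F(j)\ge\gamma R^qj^q,
$$
and also $\binom{j+q}{q}\le2j^q$ and $\binom{j+1+q}{q}-\binom{j+q}{q}\le2j^{q-1}$. By our choice of $R$, it follows that $u(j)\ge F(j)/2$ and
\begin{equation}\label{u}
u(j+1)\ge\left(1+\frac{\delta}{j}\right)u(j),\qquad
\frac{u(j')}{j'^q}\ge\delta^q\frac{u(j)}{j^q},\qquad
\frac{u(j)}{j^q}\ge\frac{2}{\beta}.
\end{equation}
Choose $\lambda$ with $0<\lambda\le\beta\delta^q/2$, and set
$$
\rho(j)=\left\lceil\lambda\max_{j_0\le i\le j}\frac{u(i)}{i^q}\right\rceil.
$$
This function is nondecreasing and is $O(j^{d-q})$. If $d=q$, we take $\lambda$ so small that $\rho=1$. By (\ref{u}), $\rho(j)\le\beta u(j)/j^q$. Choose a positive integer $K$ with $\lambda K^q\ge q!$ and set $P(j)=\binom{Kj+q}{q}$, so that $\rho(j)P(j)\ge u(j)$.

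We now choose, by induction on $j\ge j_0$, integers $0\le p_i(j)\le P(j)$ for $1\le i\le\rho(j)$, with sum $u(j)$, such that $p_i(j+1)\ge p_i(j)^+$. The choice for $j_0$ is arbitrary. The inductive step is possible because $p_i(j)^+\le P(j+1)$ and, by (\ref{plus}), H\"older's inequality and (\ref{u}),
$$
\sum_ip_i(j)^+\le u(j)+c\rho(j)^{1/q}u(j)^{1-1/q}\le\left(1+\frac{\delta}{j}\right)u(j)\le u(j+1),
$$
while $u(j+1)\le\rho(j+1)P(j+1)$. Let $b_1,b_2,\ldots$ be the elements of $\NN^{d-q}$, and set
$$
T_{a_0+jR}=\bigcup_{i\le\rho(j)}E(p_i(j))\times\{b_i\}
$$
for $j\ge j_0$. Let the earlier $T_n$ in this class be empty. The displayed set has $u(j)$ elements, all of degree $O(j)$. The required inclusions hold since $\Sigma_R+E(p)\subset E(p^+)$.
\end{proof}

\section{Hilbert functions on arbitrary projective schemes}

Let $Z_1,\ldots,Z_t$ be the closures of the associated points of a proper $k$-scheme $X$, with their reduced structures, and let $d_i=\dim Z_i$. An irreducible component $Z_i$ is called {\it simple} if $X$ is reduced at its generic point, and {\it multiple} otherwise. The remaining $Z_i$ are the {\it embedded} components.

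We say that a function $f$ is {\it $(X,q)$-admissible} if there are $q_i\in\{-\infty,0,\ldots,d_i\}$ with $\max_iq_i=q$, and functions $f_i$ with $f(n)=\sum_if_i(n)$ for large $n$, such that
$$
\begin{array}{ll}
f_i\in\cR(q_i)&\mbox{if $Z_i$ is simple},\\
f_i\in\cN(q_i,d_i)&\mbox{if $Z_i$ is multiple},\\
f_i\in\cN(-\infty,d_i)\mbox{ and }q_i=-\infty&\mbox{if $Z_i$ is embedded}.
\end{array}
$$

\begin{Theorem}\label{Main}
Suppose that $X$ is a projective scheme over a field $k$, and $q\in\NN\cup\{-\infty\}$.
\begin{enumerate}
\item[1.] Suppose that $k$ is algebraically closed in the function field of each simple component, and that no multiple or embedded component is a point. Then a function agrees for large $n$ with the Hilbert function of a graded linear series $L$ on $X$ with $q(L)=q$ if and only if it is $(X,q)$-admissible.
\item[2.] Without these assumptions, the Hilbert functions of the graded linear series $L$ on $X$ with $q(L)=q$ and the $(X,q)$-admissible functions form the same set modulo bounded functions.
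\end{enumerate}
In both parts, the necessity of the conditions holds for every proper $k$-scheme.
\end{Theorem}

\begin{proof}
We first prove necessity, using the filtration from the proof of Theorem 5.2 \cite{C1} with primary subschemes in place of components. A primary decomposition of $(0)\subset\cO_X$ gives primary subschemes $X_i$ supported on the $Z_i$, such that $\cO_X\rightarrow\bigoplus\cO_{X_i}$ is injective. If $Z_i$ is simple, then $X_i=Z_i$. By (\ref{qmax}) we may assume that $Z_1$ is an irreducible component with $q(L|Z_1)=q$.

Let $M^i$ be the graded linear series whose elements of positive degree are those of $L$ which vanish on $X_1,\ldots,X_i$, with $M^i_0=k$. Then $M^t_n=0$ for $n>0$, so $h_L=\sum f_i$, where $f_i$ is the Hilbert function of $M^{i-1}|X_i$. These series have Kodaira-Iitaka dimension at most $q$, with equality for $i=1$. Apply Theorem \ref{Variety} on the simple components and Theorem \ref{Primary} on the others. On an embedded component we keep only the bound $f_i=O(n^{d_i})$.

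Conversely, suppose that $f=\sum f_i$ is admissible. By Propositions \ref{ModelR} and \ref{ModelN}, $f_i$ has a monomial model $(\Sigma^i_n,T^i_n)$ of dimension $q_i$ in $\NN^{d_i}$, with all $T_n^i$ empty if $Z_i$ is simple. The one exception is a multiple or embedded component which is a point. There $f_i$ is bounded, and we replace it by $1$ if $q_i=0$ and by $0$ if $q_i=-\infty$. These constants have monomial models by Proposition \ref{ModelR}. This changes $f$ by a bounded function, and does not happen in part 1.

Write $X=\mbox{Proj}(S)$, where $S$ is the quotient of a polynomial ring by a saturated homogeneous ideal, so that $S_n\subset\Gamma(X,\cO_X(n))$. Let $(0)=\bigcap Q_i$ be an irredundant homogeneous primary decomposition in $S$, where the radical $P_i$ of $Q_i$ is the ideal of $Z_i$. Set $I_i=\bigcap_{j\ne i}Q_j$. Since $I_i\cap Q_i=0$, the sum of the ideals $I_i$ is direct, and $I_iI_j=0$ for $i\ne j$.

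Fix $i$. As $0\ne I_i\subset S/Q_i$, there is a form $z\in I_i$ with annihilator $P_i$. If $Z_i$ is not simple, then $S_{P_i}$ is not a field, so $z\in P_i$ and $z^2=0$. Choose a form $w\notin P_i$. If $Z_i$ is not embedded, then $I_i\not\subset P_i$, and we take $w\in I_i$. Choose linear forms $y_0,\ldots,y_{d_i}$ which are algebraically independent modulo $P_i$, and write $y^a=y_1^{a_1}\cdots y_{d_i}^{a_{d_i}}$. For a large integer $c$, independent of $i$ and $n$, let $L_n^i\subset S_{cn}$ be spanned by
$$
w^ny^ay_0^{*}\quad(a\in\Sigma_n^i)\qquad\mbox{and}\qquad zw^ny^ay_0^{*}\quad(a\in T_n^i).
$$
Here the exponent of $y_0$ is the one which makes the degree equal to $cn$. It is nonnegative because $|a|=O(n)$.

The forms of the first kind are linearly independent modulo $P_i$. Those of the second kind lie in $P_i$, and are linearly independent since $Sz\cong S/P_i$. Thus $\dim_kL_n^i=|\Sigma_n^i|+|T_n^i|$. Further, $L_n^i\subset I_i$ and $L_a^iL_b^i\subset L_{a+b}^i$. Hence $L_0=k$ and $L_n=\bigoplus_iL_n^i$ define a graded linear series for $\cO_X(c)$ with $h_L(n)=f(n)$ for large $n$. Its restriction to an irreducible component $Z_i$ is the graded semigroup algebra of the sets $\Sigma_n^i$, so $q(L|Z_i)=q_i$. By (\ref{qmax}), $q(L)=q$.
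\end{proof}

As an application we recover the limit theorem of \cite{C1} and \cite{C2}.

\begin{Corollary}\label{CorLim}
Suppose that $L$ is a graded linear series with $q=q(L)\ge0$ on a proper scheme over a field, and that every multiple or embedded component has dimension less than $q$. Then there is an $r$ such that the limits (\ref{lim}) exist and are finite. On a variety, if $q\ge1$, we can take $r$ to be the index of $L$.
\end{Corollary}

\begin{proof}
Write $h_L=\sum f_i$ as in the first part of the proof of Theorem \ref{Main}. Only the simple components with $q_i=q$ contribute to the limits, so it suffices to treat a variety. If $q=0$, then $h_L$ is bounded, and $h_L(n+r)\ge h_L(n)$ whenever $L_r\ne0$. If $q\ge1$ and $m$ is the index, then the proof of Theorem \ref{Variety} shows that $\phi(n)=h_L(mn)^{1/q}-C$ is $O(n)$ and is superadditive for large arguments. By Fekete's lemma, $\phi(n)/n$ converges.
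\end{proof}

\begin{Example}\label{ExBounded}
Neither assumption in part 1 of Theorem \ref{Main} can be removed.
\end{Example}

\begin{proof}
On $\PP^1_{\mathbb C}$, regarded as a variety over $\mathbb R$, the section ring of $\cO(1)$ has Hilbert function $2n+2$, which is not in $\cR(1)$. On $\mbox{Spec}(k[x,y]/(x,y)^2)$, the Hilbert functions with $q=-\infty$ are all the functions with values in $\{0,1,2\}$. On $\mbox{Spec}(k[x]/(x^3))$, which has the same length, $h_L(n)=2$ forces $h_L(2n)>0$. So the bounded term depends on the constant fields and on the multiplication in the Artin rings involved.
\end{proof}

\section{Limits for line bundles on nonreduced schemes}

Theorem \ref{Main} gives many series without limits on a nonreduced scheme. Section rings behave better in characteristic zero.

\begin{Theorem}\label{Complete}
Suppose that $X$ is a proper scheme over a field $k$ of characteristic zero, and $L$ is the section ring of a line bundle $\cL$ on $X$, with $q=q(L)\ge0$. Suppose that each multiple or embedded component $Z$ satisfies $\dim Z<q$ or $q(L|Z)=q$. Then there is a positive integer $r$ such that
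$$
\lim_{n\rightarrow\infty}\frac{\dim_k\Gamma(X,\cL^{a+nr})}{n^q}
$$
exists in $[0,\infty]$ for every $a\in\NN$. In particular, this holds whenever $X$ is irreducible without embedded points.
\end{Theorem}

We will identify the sections, up to a bounded shift in degree, with the linear relations among finitely many graded linear series on varieties. We therefore begin with sums of such series.

\subsection{Sums of graded linear series}
In this subsection, $k$ is algebraically closed of characteristic zero, $q\ge1$, and $K$ is a finite Galois extension of $K_0=k(x_1,\ldots,x_q)$ with group $G$. Let $R$ be the integral closure of $k[x]$ in $K$.

The following lemma is proved in the appendix by reduction modulo $p$. Decomposing a ring over its $p$-th powers is the basic device of Hilbert-Kunz theory. A different comparison of Hilbert functions by reduction modulo $p$ is made in \cite{DH}.

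\begin{Lemma}\label{Frob}
Suppose that $V\subset K$ is a $k$-subspace of finite dimension $m>0$, and that $\sum_if_{li}\otimes w_{li}$, for $1\le l\le s$, are $k$-linearly independent elements of $K\otimes_kV^{\oplus e}$. Then there are primes $p_1<p_2<\cdots$ with $p_{j+1}/p_j\rightarrow1$ such that for each $p=p_j$, the vectors
$$
x^a\sum_if_{li}^pw_{li}\in K^{\oplus e},\qquad a\in\{0,\ldots,p-1\}^q,\quad1\le l\le s,
$$
span a $k$-vector space of dimension at least $s\lfloor p^q/m\rfloor$.
\end{Lemma}

\begin{Proposition}\label{Sums}
For $1\le j\le N$, let $B_0^j\subset B_1^j\subset\cdots$ be finite dimensional $k$-subspaces of $K$ such that $B_a^jB_b^j\subset B_{a+b}^j$, $\,1,x_1,\ldots,x_q\in B_1^j$ and $R\subset\bigcup_nB_n^j$. Let $\pi_j:K\rightarrow K^{\oplus e}$ be $K_0$-linear maps, and set $\rho(n)=\dim_k\sum_j\pi_j(B_n^j)$. Then $\rho(n)/n^q$ converges in $[0,\infty]$.
\end{Proposition}

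\begin{proof}
By Galois theory, $\pi_j(f)=\sum_{\tau\in G}\tau(f)v_{j\tau}$ for some $v_{j\tau}\in K^{\oplus e}$. After multiplying all $\pi_j$ by one nonzero polynomial, we may assume that $v_{j\tau}\in R^{\oplus e}$.

Let $U\subset R$ be a finite dimensional $G$-stable subspace containing $1$ and the entries of the $v_{j\tau}$. The function $\dim U^t$ is eventually a polynomial in $t$. So given $0<\epsilon<1$, we can choose $t$ such that $V=U^t$ and $V^+=U^{t+1}$ satisfy $\dim V\ge(1-\epsilon)\dim V^+$. (This way of handling nonconstant coefficients is borrowed from Steinmetz \cite{St}.) Define $k$-linear maps $\Pi_j:K\otimes_kK\rightarrow K\otimes_kK^{\oplus e}$ by
$$
\Pi_j(f\otimes u)=\sum_{\tau\in G}\tau(f)\otimes\tau(u)v_{j\tau},
$$
and set $\Lambda_n=\sum_j\Pi_j(B_n^j\otimes V)\subset K\otimes(V^+)^{\oplus e}$.

We first show that there is a $c$ such that
\begin{equation}\label{first}
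\dim_k\Lambda_{n+c}\ge\rho(n)\dim V\qquad\mbox{for all }n.
\end{equation}
The ring $D=K\otimes_kK$ is a Noetherian domain, which we view as a $K$-algebra by the first factor. Let $I$ be the kernel of the multiplication map $D\rightarrow K$. Then $\bigcap I^i=0$. The diagonal action of $G$ on $D$ is semilinear and preserves each of the $K$-subspaces $(K\otimes V)\cap I^i$. By Galois descent, $K\otimes V$ has a $K$-basis $\{\omega_{\mu}\}$ of invariant elements whose initial forms in $\mbox{gr}_ID$ are linearly independent over $K$. Multiplying by elements of $k[x]\otimes1$, we may assume that $\omega_{\mu}\in R\otimes V$. Thus there is a $c$ with $\omega_{\mu}\in B_c^j\otimes V$ for all $\mu$ and $j$.

Choose a basis of $\sum_j\pi_j(B_n^j)$ of the form $\{\pi_{j(l)}(f_l)\}$ with $f_l\in B_n^{j(l)}$. Since $\omega_{\mu}$ is invariant,
$$
\Pi_{j(l)}(\omega_{\mu}(f_l\otimes1))=\omega_{\mu}\Pi_{j(l)}(f_l\otimes1).
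$$
This element lies in $\Lambda_{n+c}$, and its initial form is $\mbox{in}(\omega_{\mu})\pi_{j(l)}(f_l)\in(\mbox{gr}_ID)^{\oplus e}$. These initial forms are linearly independent over $k$, which proves (\ref{first}).

Now fix $n$, and choose a basis of $\Lambda_n$ of the form $\{\Pi_{j(l)}(f_l\otimes u_l)\}$ with $f_l\in B_n^{j(l)}$ and $u_l\in V$. Apply Lemma \ref{Frob} to this basis and the space $V^+$. The vectors in the lemma are
$$
x^a\sum_{\tau}\tau(f_l)^p\tau(u_l)v_{j(l)\tau}=\pi_{j(l)}(x^af_l^pu_l),
$$
and $x^af_l^pu_l\in B^{j(l)}_{p(n+q+1)}$ when $p$ is large. Hence
$$
\rho(p(n+q+1))\ge\lfloor p^q/\dim V^+\rfloor\dim_k\Lambda_n
$$
along a sequence of primes whose consecutive ratios tend to $1$. Since $\rho$ is nondecreasing, this and (\ref{first}) give, for $n\ge c$,
$$
\liminf_{b\rightarrow\infty}\frac{\rho(b)}{b^q}\ge\frac{\dim_k\Lambda_n}{(n+q+1)^q\dim V^+}\ge(1-\epsilon)\frac{\rho(n-c)}{(n+q+1)^q}.
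$$
Take the upper limit over $n$, and then let $\epsilon$ tend to zero.
\end{proof}

We will also use the following standard fact.

\begin{Lemma}\label{Density}
Suppose that $F'$ is a finitely generated extension of a field $F$ of characteristic zero, that $F$ is algebraically closed in $F'$, and that $b_1,\ldots,b_m\in F'$ are linearly independent over $F$. Then the ring of operators generated by $F'$ and the $F$-derivations of $F'$ contains elements $T_{\mu}$ with $T_{\mu}(b_{\nu})=\delta_{\mu\nu}$.
\end{Lemma}

\begin{proof}
$F'$ is a simple module over this ring. Its endomorphism ring is the field of constants of the derivations, which is $F$. Apply the Jacobson density theorem.
\end{proof}

\subsection{Proof of Theorem \ref{Complete}}
We deduce the theorem from a statement about coherent sheaves.

\begin{Proposition}\label{Sheaf}
Suppose that $X$ is a proper scheme over a field $k$ of characteristic zero, $s_0,\ldots,s_q$ are sections of a line bundle $\cM$, and $\cF$ is a coherent sheaf. Suppose that the $s_i$ are algebraically independent on the closure of each associated point of $\cF$. Then $\dim_k\Gamma(X,\cF\otimes\cM^n)/n^q$ converges in $[0,\infty]$.
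\end{Proposition}

\begin{proof}
The hypothesis says that every nonzero form in $q+1$ variables, evaluated at the $s_i$, is a nonzerodivisor on $\cF$. A nonzero form over $\overline k$ divides a nonzero form over $k$, so we may assume that $k$ is algebraically closed. If $q=0$ the sequence is nondecreasing, so we assume that $q\ge1$.

Set $x_i=s_i/s_0$ and $K_0=k(x)$. The spaces $M_n(\cF)=s_0^{-n}\Gamma(X,\cF\otimes\cM^n)$ increase with $n$, and their union is a torsion free $k[x]$-module. Let $W(\cF)$ be the $K_0$-vector space which it spans. If $W(\cF)$ has dimension at least $b$, then $\dim_kM_{n+c}(\cF)\ge b\binom{n+q}{q}$ for some $c$. So the limit is $\infty$ if $W(\cF)$ is infinite dimensional, and we assume from now on that it is finite dimensional.

Consider $K_0$-vector spaces $W$ with increasing filtrations by $k$-subspaces $M_n$ such that $x_iM_n\subset M_{n+1}$. Call a $K_0$-linear injection $\iota:W\rightarrow W'$ of such spaces {\it tight} if there exist $0\ne h\in k[x]$ and $c\in\NN$ with
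$$
h\,\iota(M_n)\subset M'_{n+c}\quad\mbox{and}\quad h\,\iota^{-1}(M_n')\subset M_{n+c}\qquad\mbox{for all }n.
$$
Compositions and finite direct sums of tight maps are tight.

{\it Step 1. If $\cF\subset\cG$ both satisfy the hypothesis of the proposition, then $W(\cF)\rightarrow W(\cG)$ is tight.}

The kernels of the nonzero forms in the $s_i$ on $\cG/\cF$ are a directed family of coherent subsheaves, so one of them contains all the others. A section of $\cG\otimes\cM^n$ which gives an element of $W(\cF)$ is multiplied into $\cF$ by some nonzero form, and hence by this fixed one. This step does not use finite dimensionality.

{\it Step 2. There is a tight map from $W(\cF)$ to a finite direct sum of spaces $W(\cO_{Z_j}(E_j))$. Here $Z_j$ is a normal variety, finite over $X$, on which the $s_i$ are algebraically independent, and $E_j$ is an effective Weil divisor.}

By primary decomposition and Step 1, it suffices to treat a sheaf $\cF$ with a single associated point $\eta$. Replacing $X$ with the scheme theoretic support of $\cF$, we may assume that $X$ is primary. Let $D$ be the Cartier divisor of $s_0$, and let $\nu:Z\rightarrow X$ be the normalization of $X_{\rm red}$. Since the characteristic is zero, the subfield $K_0$ of the Artin ring $A=\cO_{X,\eta}$ is contained in a coefficient field. Let $\sigma:k(Z)\rightarrow A$ be the corresponding section of the residue map $a\mapsto\overline a$.

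We construct a scheme which is finite over both $X$ and $Z$ (a related construction is used in Section 3 of \cite{Li}). For a nonempty affine open set $U$ on which $D$ has an equation $t$, let $\cO'(U)$ be the subring of $A$ generated by $\cO_X(U)$, $\sigma(\cO_Z(\nu^{-1}U))$ and $t/\sigma(\overline t)$. This is a finitely generated $k$-algebra whose reduction is $\cO_Z(\nu^{-1}U)$. Integrality and invertibility can be checked modulo nilpotents. Thus $\cO'(U)$ is finite over both $\cO_X(U)$ and $\sigma(\cO_Z(\nu^{-1}U))$, does not depend on $t$, and is compatible with localization, and $t/\sigma(\overline t)$ is a unit in it.

These rings glue to a scheme $X'$ with finite morphisms $\alpha:X'\rightarrow X$ and $\beta:X'\rightarrow Z$ such that $\alpha^*D=\beta^*\nu^*D$ and $\alpha^*x_i=\beta^*x_i$. Let $\cF'$ be the coherent sheaf on $X'$ generated by $\cF$ inside $\cF_{\eta}$. Then $\cF\subset\alpha_*\cF'$, and $W(\alpha_*\cF')=W(\beta_*\cF')$ as filtered $K_0$-vector spaces. The sheaf $\beta_*\cF'$ is torsion free on $Z$, so it embeds in a finite direct sum of sheaves $\cO_Z(E)$. Step 2 now follows from Step 1.

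{\it Step 3. There is a tight map $W(\cF)\rightarrow K^{\oplus N}$, where $K$ is a finite Galois extension of $K_0$ and the summands have filtrations $B^j$ as in Proposition \ref{Sums}, such that each $\dim_kB_n^j/n^q$ has a finite limit.}

Let $K_j$ be the algebraic closure of $K_0$ in $k(Z_j)$, and embed all $K_j$ in one finite Galois extension $K$ of $K_0$. Then $k(Z_j)\otimes_{K_j}K$ is a field in which $K$ is algebraically closed. By Step 1, we may replace $Z_j$ with its normalization in this field, and $E_j$ with its pullback. So we may assume that $K_j=K$ for all $j$.

Let $D_j$ be the divisor of $s_0$ on $Z_j$, and set $B_n^j=K\cap\Gamma(Z_j,\cO(nD_j))$. Since $Z_j$ is normal, the elements of $R$ are regular away from $D_j$, so $R\subset\bigcup_nB_n^j$. In particular, $K\subset W(\cO_{Z_j})$, and $W(\cO_{Z_j}(E_j))$ is a $K$-subspace of $k(Z_j)$. The $B_n^j$ form a graded linear series on $Z_j$ of index $1$ and Kodaira-Iitaka dimension $q$. By Corollary \ref{CorLim}, $\dim_kB_n^j/n^q$ has a finite limit.

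Let $W_j$ be the $K$-span of the image of $W(\cF)$ in $W(\cO_{Z_j}(E_j))$, with the induced filtration. It has a finite $K$-basis $b_1,\ldots,b_m$ lying in some $M_c(\cO_{Z_j}(E_j))$. It suffices to show that the coordinate map $W_j\rightarrow K^{\oplus m}$ is tight, when $K$ is filtered by $B^j$.

In one direction, $\sum_{\mu}B_n^jb_{\mu}\subset M_{n+c}(\cO_{Z_j}(E_j))$. For the other, the coordinates of $w\in W_j$ are $T_{\mu}(w)$, where the $T_{\mu}$ are the operators of Lemma \ref{Density} for $k(Z_j)/K$. A derivation preserves the local rings of all but finitely many prime divisors, and along each prime divisor it raises the order of a pole by a bounded amount. Hence there is an effective divisor $E'$, independent of $n$, such that
$$
T_{\mu}\,\Gamma(Z_j,\cO(nD_j+E_j))\subset\Gamma(Z_j,\cO(nD_j+E')).
$$
Since $K\subset W(\cO_{Z_j})$, Step 1 applied to $\cO_{Z_j}\subset\cO_{Z_j}(E')$ gives $h$ and $c'$ with $h(K\cap\Gamma(Z_j,\cO(nD_j+E')))\subset B^j_{n+c'}$. This completes Step 3.

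Finally, let $\iota$ be the map of Step 3, and let $\pi=(\pi_1,\ldots,\pi_N):K^{\oplus N}\rightarrow K^{\oplus N}$ be a $K_0$-linear map with kernel $\iota(W(\cF))$. Set
$$
\phi(n)=\dim_k\Big(\iota(W(\cF))\cap\bigoplus_jB_n^j\Big)=\sum_j\dim_kB_n^j-\dim_k\sum_j\pi_j(B_n^j).
$$
By Proposition \ref{Sums}, $\phi(n)/n^q$ has a finite limit. Since $\iota$ is tight, $\phi(n-c)\le\dim_kM_n(\cF)\le\phi(n+c)$ for a fixed $c$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Complete}]
Let $X_i$ be primary subschemes as in the proof of Theorem \ref{Main}. Call $i$ good if $q(L|Z_i)=q$, and bad otherwise. Choose $r$ so that for each good $i$, some $q+1$ elements of $L_r$ are algebraically independent on $Z_i$. By the Jacobian criterion, this is a Zariski open condition on $L_r^{\oplus(q+1)}$. Since $k$ is infinite, one choice $s_0,\ldots,s_q$ works for all good $i$.

Let $\cF$ be the intersection of the ideal sheaves of the bad $X_i$. It embeds in the direct sum of the good $\cO_{X_i}$, so Proposition \ref{Sheaf} applies to $\cF\otimes\cL^a$ and $\cM=\cL^r$. A bad $X_i$ either has dimension less than $q$, or is a variety with $q(L|X_i)<q$. By Theorems \ref{Variety} and \ref{Primary},
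$$
0\le h_L(n)-\dim_k\Gamma(X,\cF\otimes\cL^n)\le\sum_{i\ {\rm bad}}h_{L|X_i}(n)=o(n^q).
$$
This gives the limits. The last assertion of the theorem follows from (\ref{qmax}).
\end{proof}

\section{Line bundles which do not have limits}

In this section $k$ is algebraically closed. For a torsion free coherent sheaf $\cF$ on a variety $Z$, let $Z[\cF]=\mbox{\bf Spec}(\cO_Z\oplus\cF)$, with $\cF^2=0$. This is a primary scheme. The pullback of a line bundle $\cL$ on $Z$ has space of sections $\Gamma(Z,\cL)\oplus\Gamma(Z,\cF\otimes\cL)$.

The value $\infty$ does occur in Theorem \ref{Complete}. Let $Z=\PP(\cO_E\oplus\mathcal A)$, where $\mathcal A$ is a nontorsion line bundle of degree zero on an elliptic curve $E$, and let $\cF$ be the pullback of a line bundle of degree one. On $Z[\cF]$, the pullback of $\cO_Z(1)$ has $q=0$ and Hilbert function $n+2$.

\subsection{An example in every characteristic}
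Like the example of an irrational volume in \cite{CS}, this example uses the round ample cone of a product of elliptic curves.

\begin{Example}\label{ExZero}
There is a line bundle $\cL$ of Kodaira-Iitaka dimension $2$ on a projective $k$-scheme $X$ without embedded points such that, along every arithmetic sequence, the limit points of $\dim_k\Gamma(X,\cL^n)/n^2$ form the interval $[\frac12,\frac52]$.
\end{Example}

\begin{proof}
Let $E$ be an elliptic curve with origin $o$ and Poincar\'e bundle $\mathcal P$. On $E\times E$, set
$$
[a,b,c]=p_1^*\cO(ao)\otimes\mathcal P^b\otimes p_2^*\cO(co).
$$
If $ac-b^2<0$, this bundle has no sections. If $ac-b^2>0$ and $a>0$, its space of sections has dimension $ac-b^2$ (Section 16 of \cite{Mu}). On $E^4$, set $\mathcal D(n,j)=[n,2j,2n]\boxtimes[j,n,2j]$, and let $Z=\PP(\mathcal D(1,0)\oplus\mathcal D(1,1))$. For $n>0$,
$$
\Gamma(Z,\cO_Z(n))=\bigoplus_{j=0}^n\Gamma(E^4,\mathcal D(n,j))=0,
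$$
since the determinants $2(n^2-2j^2)$ and $2j^2-n^2$ are nonzero and of opposite sign.

Let $\cF$ be the pullback of $[1,0,2]\boxtimes\cO$ to $Z$. Twisting by $\cF$ changes the first determinant to $2((n+1)^2-2j^2)$. So for large $n$, the only summand which can have sections is the one with $n<\sqrt2j<n+1$, if there is such a $j$. Let $\theta\in(0,\sqrt2)$ be the least positive number of the form $\sqrt2j-n$. Multiplying the two determinants, we find that
$$
\dim_k\Gamma(Z,\cF(n))=8\max\{\theta(1-\theta),0\}\,n^2+O(n).
$$
As $n$ runs through any arithmetic sequence, $\theta$ is dense in $(0,\sqrt2)$. Let $X$ be the disjoint union of $\PP^2$ and $Z[\cF]$, with $\cL=\cO(1)$ on both.
\end{proof}

\subsection{An irreducible example in positive characteristic}
Here the oscillation comes from ideals generated by powers of linear forms in two variables, as studied by Han and Monsky \cite{HM}.

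\begin{Example}\label{ExP}
Suppose that $k$ has characteristic $p>0$. There is a line bundle $\cL$ of Kodaira-Iitaka dimension $2$ on a primary proper $k$-scheme $X$ of dimension $3$ such that $\dim_k\Gamma(X,\cL^n)/n^2$ is bounded and has no limit along any arithmetic sequence.
\end{Example}

\begin{proof}
Choose $m\ge3$ prime to $p$. Let $T=\PP^2$, with coordinates $u,v,w$, and let $\gamma:T\rightarrow Y=\PP^2$ be given by $(u^m:v^m:w^m)$. This is the quotient by $G=\mu_m\times\mu_m$, acting on $u$ and $v$. Let $Z$ be the blow up of $T\times\PP^1$ along $\{u+v=0\}\times\{0\}$, with exceptional divisor $E$ and projection $f:Z\rightarrow T$. Identify $T$ with the strict transform of $T\times\{0\}$. The line bundle $\cL_Z=f^*\cO(2m-1)\otimes\cO(E)$ restricts to $\gamma^*\cO_Y(2)$ on $T$, and restriction identifies $\Gamma(Z,\cL_Z^n)$ with
$$
H_n=(u+v)^nk[u,v,w]_{(2m-1)n}.
$$

Since $Z$ and $Y$ are projective, $Z$ can be pinched along $\gamma$ (Theorems 2.2 and 5.4 \cite{F}). This gives a finite birational morphism $\nu:Z\rightarrow X_0$ onto a proper variety containing $Y$, with $\cO_{X_0}=\nu_*\cO_Z\times_{\gamma_*\cO_T}\cO_Y$, and the bundles $\cL_Z$ and $\cO_Y(2)$ glue to a line bundle $\cL_0$. The sections of $\cL_0^n$ are the $G$-invariant elements of $H_n$. These are the products of $\prod_{\zeta\in\mu_m}(u+\zeta v)^n$ with the forms of degree $n$ in $u^m,v^m,w^m$. So the section ring of $\cL_0$ is a polynomial ring in three variables.

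Let $\cF$ be the kernel of $\nu_*\cO_Z\rightarrow\gamma_*\cO_T\rightarrow\cO_Y$, where the second map is the trace. Let $X=X_0[\cF]$, and let $\cL$ be the pullback of $\cL_0$. It has Kodaira-Iitaka dimension $2$.

The space $\Gamma(X_0,\cF\otimes\cL_0^n)$ is the kernel of the trace $H_n\rightarrow\Gamma(Y,\cO(2n))$. The image of this map consists of the invariant forms of degree $2mn$ in the ideal generated by the conjugates of $(u+v)^n$. Set
$$
C_n=k[u,v]/((u+\zeta v)^n\mid\zeta\in\mu_m),\qquad\lambda(n)=\dim_kC_n\le n^2.
$$
Since $C_n$ vanishes in degrees $\ge2n$, the cokernel of the trace is $C_n^G$. Multiplication by $u$ or by $v$ on $C_n$ has kernel and cokernel of dimension $n$. So the $m^2$ eigenspaces of $G$ in $C_n$ have the same dimension up to $O(n)$. Thus
$$
\dim_k\Gamma(X,\cL^n)=\frac{(2m-1)^2-3}{2}\,n^2+\frac{\lambda(n)}{m^2}+O(n).
$$

By flatness of Frobenius, $\lambda(pn)=p^2\lambda(n)$. We have $\lambda(1)=1$. If $b>1$ is prime to $p$, then $\lambda(b)<b^2$, because three of our linear forms can be scaled to have the form $x,y,x+y$, and $(x+y)^b\notin(x^b,y^b)$. So $\lambda(n)/n^2$ takes different constant values on the sequences $p^e$ and $bp^e$. As $\lambda$ is nondecreasing, convergence along one arithmetic sequence would imply convergence of the whole sequence.
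\end{proof}

\section{Appendix}
We now prove Lemma \ref{Frob}.

Let $b_1,\ldots,b_m$ be a basis of $V$. Write $w_{li}=\sum_{\mu}b_{\mu}c_{li\mu}$ with $c_{li\mu}\in k^{\oplus e}$, and set $F_{l\mu}=\sum_if_{li}c_{li\mu}$. By assumption, the vectors $F_l=(F_{l1},\ldots,F_{lm})\in K^{\oplus em}$ are linearly independent over $k$. By Lemma \ref{Density} there are operators $T_{\mu}$, which are polynomials in the $\partial/\partial x_i$ with coefficients in $K$, such that $T_{\mu}(b_{\nu})=\delta_{\mu\nu}$.

By spreading out and generic freeness, we can find a finitely generated subring $S\subset k$ and an \'etale $S[x]$-algebra $A\subset K$ with the following properties.
\begin{enumerate}
\item[1.] $A$ is a free $S$-module, its fibers over $S$ are geometrically integral, and $A\otimes_Sk$ is a subring of $K$ with quotient field $K$.
\item[2.] $S$ contains the entries of the $c_{li\mu}$, and $A$ contains the $b_{\mu}$, the $f_{li}$ and the coefficients of the $T_{\mu}$.
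\item[3.] The $F_l$ are linearly independent in every fiber. (For this, invert one minor of their coordinate matrix.)
\end{enumerate}
The ring $S$ has a homomorphism to a number field. Hence it has a homomorphism to $\FF_p$ for all but finitely many of the primes $p$ which split completely in that field. By the Chebotarev density theorem these primes have positive natural density among all primes, so by the prime number theorem their consecutive ratios tend to $1$.

Fix such a homomorphism $S\rightarrow\FF_p$. Let $\kappa=\overline{\FF}_p$, let $K'$ be the quotient field of $A\otimes_S\kappa$, and let $E\subset K'$ be the subfield of $p$-th powers. The rank of a matrix over $S$ cannot increase under specialization. So it suffices to prove the bound for the $\kappa$-span of the images of our vectors in $K'^{\oplus e}$. Since $c^p=c$ in $\FF_p$, these images are
$$
x^a\sum_{\mu}b_{\mu}F_{l\mu}^{[p]},
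$$
where $[p]$ means that each entry is raised to the $p$-th power.

As $K'$ is finite and separable over $\kappa(x)$, the $p^q$ monomials $x^a$ are a basis of $K'$ over $E$. The $T_{\mu}$ act $E$-linearly on $K'$, so the $b_{\mu}$ span an $E$-vector space $V'$ of dimension $m$.

Let $t=\lfloor p^q/m\rfloor$. We claim that there are nonzero $g_1,\ldots,g_t$ in the $\kappa$-span of the $x^a$ such that the sum $g_1V'+\cdots+g_tV'$ is direct. Suppose that $g_1,\ldots,g_{j-1}$ have been chosen, with $j\le t$, and let $U=g_1V'+\cdots+g_{j-1}V'$. An element $g\in K'$ is unsuitable only if $g=u/v$ with $u\in U$ and $0\ne v\in V'$. Use the basis $x^a$ to identify $K'$ with the $E$-points of affine space of dimension $p^q$. The map $(u,v)\mapsto uv^{p-1}/v^p$ is given by rational functions over $E$ in the $jm$ coordinates of $(u,v)$. These are homogeneous of degree zero and are defined at every $E$-point with $v\ne0$. So the unsuitable elements lie in a closed subset of dimension at most $jm-1<p^q$. Since $\kappa$ is infinite, the points with coordinates in $\kappa$ are Zariski dense, and we can choose $g_j$ among them. This proves the claim.

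The $st$ vectors $g_j\sum_{\mu}b_{\mu}F_{l\mu}^{[p]}$ lie in the span under consideration. Suppose that they satisfy a linear relation with coefficients $\lambda_{jl}\in\kappa$. The $g_jb_{\mu}$ are linearly independent over $E$, so $\sum_l\lambda_{jl}F_{l\mu}^{[p]}=0$ for all $j$ and $\mu$. Taking $p$-th roots gives $\sum_l\lambda_{jl}^{1/p}F_l=0$, so all $\lambda_{jl}$ vanish by property 3. The span therefore has dimension at least $st$. \qed

\end{document}
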